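\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Cor}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Optimal complexity for the Boltzmann equation]{A conservative spectral method of optimal complexity for the space homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to logarithmic factors, the cost of solving the space homogeneous Boltzmann equation for hard potentials with angular cut-off and Sobolev data. We construct a conservative Fourier method with $O(N^d)$ modes whose collision operator is evaluated in $O(N^d\log N)$ operations. It uses no angular quadrature and no decoupling of the kernel. For every $s>0$ and every initial datum in $H^s$ with a Gaussian tail, however far from equilibrium, its error is $O(N^{-s}\log^C N)$ uniformly for $t\ge0$. A fully discrete version computes the whole trajectory to accuracy $\varepsilon$ in $O(\varepsilon^{-d/s}\log^C(1/\varepsilon))$ operations, and the exponent $d/s$ cannot be lowered. The method omits the interactions between two high frequencies. We also prove that exact evaluation is at least as hard as matrix multiplication: for Maxwell molecules, computing the moments of the collision operator up to order $N$ takes at least $cN^{d-2+\omega}$ operations, where $\omega$ is the exponent of matrix multiplication.
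\end{abstract}
\maketitle

{\small
{\bf Key words.} Boltzmann equation, conservative spectral methods, fast algorithms, uniform in time error estimates, computational complexity.

{\bf AMS subject classifications.} 65M70, 35Q20, 65Y20, 68Q17
}

\section{Introduction}

The Boltzmann equation describes a dilute gas through the distribution of the velocities of its particles. Its collision operator is a quadratic integral in $2d-1$ variables, and the cost of this integral is the main obstacle to deterministic simulation.

The purpose of this paper is to find how many operations are needed to solve the space homogeneous equation to a given accuracy. For Sobolev data the answer is, up to logarithms, the number of coefficients needed to describe the initial datum to that accuracy. This holds for all times at once, and with exact conservation of mass, momentum and energy.

Fourier spectral methods \cite{PP,PR,BR,GT} write the collision operator as a weighted convolution. With $O(N)$ modes per direction, its direct evaluation costs $O(N^{2d})$. For a class of kernels containing hard spheres, Mouhot and Pareschi \cite{MP}, and then Filbet, Mouhot and Pareschi \cite{FMP}, reduced the cost to $O(AN^d\log N)$ by a quadrature with $A$ directions. Their error bound for $H^s$ functions is of order $A^{-s/(d-1)}+N^{-s}$. It gives the order $N^{-s}$ when $A\sim N^{d-1}$, that is, at cost $N^5\log N$ in dimension three. In that dimension, Gamba, Haack, Hauck and Hu \cite{GHHH} treat general kernels at cost $O(AN^4\log N)$, and Yin, Cai and Wang \cite{YCW} remove the factor $A$ for the linearized variable hard sphere operator. For polynomial Galerkin methods of degree $N$, the algorithm of Kitzler and Sch\"oberl \cite{KS} costs $O(N^7)$.

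Convergence for the periodized equation was proved in \cite{FM,HQY,PRey}. Alonso, Gamba and Tharkabhushanam \cite{AGT} compared a conservative scheme with the solution in the whole space. Their error bound is uniform in time, but it is the consistency error raised to a power $1/(1+\theta)<1$. Gui, He and Liu \cite{GHL} give whole space estimates with a factor growing exponentially in time. The question of cost is raised in \cite[Section 2.1]{AGT}. It is suggested there that $O(N^{2d-1}\log N)$ may be attainable for all anisotropic kernels and all data, and it is argued that a quasi-linear cost is out of reach for data that are discontinuous or far from a Maxwellian.

We show that the answer depends on what is to be computed. For solving the equation at the optimal Sobolev order, a quasi-linear cost is attainable, including for anisotropic kernels and discontinuous data (Theorem \ref{main}). In dimension three this replaces $N^6$, or $N^5\log N$, by $N^3\log N$. For evaluating the polynomial Galerkin operator exactly, a quasi-linear algorithm would imply $\omega=2$ (Theorem \ref{barrier}). To our knowledge, these are the first Boltzmann solver of provably optimal complexity and the first lower bound of this kind for the collision operator.

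The scheme keeps a pair of modes $(l,m)$ in the gain term only if $\jp{l}\jp{m}$ is at most of order $N$. Cut-offs on the product of the indices were used for polynomial nonlinearities by Faou, Nobile and Vuillot \cite{FNV}. They differ from the hyperbolic cross of Fonn, Grohs and Hiptmair \cite{FGH}, which restricts the modes of the solution itself and relies on mixed regularity. Here all $O(N^d)$ modes are kept. As in \cite{FM,AGT}, we regard the scheme as a perturbation of the equation. The difficulty is that the omitted terms are small only on regular functions, so that regularity of the numerical solution must be propagated for all times.

The paper is organized as follows. Section 2 contains the preliminaries, and section 3 the scheme, the main theorems and the consistency estimates. The proofs then proceed in four steps.
\begin{enumerate}
\item In section 4 we propagate Sobolev regularity for the scheme. The mechanism is that of Mouhot and Villani \cite{MV}: the gain term smooths and the loss term damps. We modify the loss kernel so that the damping acts on the whole computational box.
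\item In section 5 we prove a stability estimate in weighted $L^1$, uniform in time and in the size of the box.
\item In section 6 a continuation argument gives global existence, the error estimates and the total cost.
\item In section 7 we prove the two lower bounds.
\end{enumerate}
The appendix contains a semigroup estimate, and section 9 the conclusions.

\section{Preliminaries}

\subsection{The equation and its analytical properties}
Let $d\ge2$. We consider
\begin{equation}\label{BE}
\partial_tf=Q(f,f)\quad\text{in }(0,\infty)\times\R^d,\qquad f(0)=f_0,
\end{equation}
where $Q=Q^+-Q^-$, $Q^-(f,g)=f\,\nu[g]$, $\nu[g]=g*|\cdot|^\lambda$, and
\[
\int Q^+(f,g)\phi\dd v=\int_{\R^{2d}}\int_{\Sp}f(v)g(v_*)\phi(v')\,|u|^\lambda b(\hat u\cdot\sigma)\dd\sigma\dd v_*\dd v .
\]
Here $u=v-v_*$, $\hat u=u/|u|$ and $v'=v+\frac12(|u|\sigma-u)$. We assume
\begin{equation}\label{kernel}
0<\lambda\le1,\qquad 0<b_0\le b\le b_1,\qquad \int_{\Sp}b(\hat u\cdot\sigma)\dd\sigma=1 .
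\end{equation}
The case $\lambda=0$ appears only in Theorem \ref{barrier}. The collision invariants $1,v_1,\dots,v_d,|v|^2$ are denoted by $\psi_0,\dots,\psi_{d+1}$, and the numbers $\int h\psi_a$ are called the invariants of $h$. We put $\Lin_fh=Q(f,h)+Q(h,f)$. The invariants of $\Lin_fh$ vanish.

\medskip
\noindent{\bf Notation and spaces.} Let $\jp v=(1+|v|^2)^{1/2}$ and $\|h\|_{L^1_p}=\int|h|\jp v^p\dd v$. For $p\ge0$ the weak form gives
\begin{equation}\label{bil}
\|Q^\pm(f,g)\|_{L^1_p}\le C_p\|f\|_{L^1_{p+1}}\|g\|_{L^1_{p+1}} .
\end{equation}
For $s>0$ and $K\ge1$ the class of initial data is
\[
\D(s,K)=\Big\{f_0\ge0:\ \int f_0\ge\frac1K,\quad\int f_0\,e^{|v|^2/K}\le K,\quad\|f_0\|_{H^s(\R^d)}\le K\Big\}.
\]
Let $f$ be the conservative solution of \eqref{BE} with $f_0\in\D(s,K)$, and $\M$ the Maxwellian with the same invariants. We use the following known results. Their constants depend only on $d,\lambda,b,K$.
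\begin{enumerate}
\item[(F1)] $\sup_{t\ge0}\int f e^{c|v|^2}\dd v\le C$ for some $c>0$ \cite{Bob97,ACGM}.
\item[(F2)] $\sup_{t\ge0}\|f(t)\|_{L^2}\le C$ \cite{MV}.
\item[(F3)] $\|f(t)-\M\|_{L^1}\le Ce^{-\mu t}$ for some $\mu>0$ \cite{Mou}. By (F1) and interpolation, the same holds in every $L^1_p$ with a smaller $\mu$.
\item[(F4)] $\Lin_\M$ is self-adjoint and nonpositive in $L^2(\M^{-1}\dd v)$, with domain $\{h:\jp v^\lambda h\in L^2(\M^{-1}\dd v)\}$. Its kernel is spanned by the $\M\psi_a$, and it has a spectral gap \cite{CIP,BM}.
\end{enumerate}
If $w\ge0$ has mass bounded below, and energy and $L^2$ norm bounded above, then
\begin{equation}\label{lownu}
\nu[w](v)\ge c\jp v^\lambda .
\end{equation}
Indeed, $\nu[w]\ge\|w\|_{L^1}|v|^\lambda-C$, and $\nu[w]\ge r^\lambda(\|w\|_{L^1}-Cr^{d/2})$ for every $r>0$.

The next lemma is a crude form of the averaged Povzner inequality \cite{Bob97,BGP}.

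\begin{lem}\label{povzner}
Let $w=f(t)$ or $w=\M$, and $p\ge1$. There are constants $\beta_p$, with $\beta_p\to0$ as $p\to\infty$, such that
\[
\|Q^+(w,|h|)+Q^+(|h|,w)\|_{L^1_p}\le\int|h|\big(\beta_p\jp v^{p+\lambda}+C_p\jp v^{p+\lambda-1}\big)\dd v .
\]
\end{lem}
\begin{proof}
Let $e$ be a unit vector parallel to $v+v_*$. Since $|u||v+v_*|\le|v|^2+|v_*|^2$, we have $\jp{v'}^2\le\frac12(1+|\sigma\cdot e|)(\jp v+\jp{v_*})^2$. Moreover
\[
|u|^\lambda(\jp v+\jp{v_*})^p\le\jp v^{p+\lambda}+C_p\jp v^{p+\lambda-1}\jp{v_*}^{p+\lambda}.
\]
The claim follows with $\beta_p=2b_1K\int_{\Sp}\big(\frac{1+|\sigma_1|}2\big)^{p/2}\dd\sigma$.
\end{proof}

\subsection{The computational domain and Fourier series}
Fix
\[
N=2^J,\qquad L=J,\qquad R=L/2,\qquad\Omega_L=(-L,L)^d,\qquad\Ball=\{|v|\le L/4\}.
\]
The constants $C,c>0$ do not depend on $N$, on $t$, or on the choice of $f_0$ in $\D(s,K)$. We write
\[
X\lesssim Y\qquad\text{for}\qquad X\le CL^{C}\,Y ,
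\]
so that this symbol hides powers of $\log N$. Throughout, $N$ is large. Note that $e^{-cL^2}$ decays faster than any power of $N$.

A function on $\Omega_L$ is extended periodically when it is an argument of the operators $Q_L^\pm,\nu_L$ below, and by zero otherwise. We write $h=\sum_{k\in\Z^d}h_ke^{i\zeta_k\cdot v}$, with $\zeta_k=\pi k/L$, and
\[
|h|_s^2=\sum_k\jp k^{2s}|h_k|^2 .
\]
On $\Omega_L$ we have $\|h\|_{L^1_p}\lesssim\|h\|_{L^1}\lesssim|h|_0$. Let $X_N$ be the space of real trigonometric polynomials with modes $|k|_\infty\le N$, and $\Pi$ the orthogonal projection on $X_N$. Let $\Delta_0$ be the projection on the modes $|k|_\infty\le1$, and $\Delta_i$, for $i\ge1$, the projection on the modes $2^{i-1}<|k|_\infty\le2^i$.

The periodic gain operator is the classical one. For periodic $\phi$,
\[
\int_{\Omega_L}Q_L^+(f,g)\phi\dd v=\int_{\Omega_L}\int_{|u|\le R}\int_{\Sp}f(v)g(v-u)\phi(v')\,|u|^\lambda b(\hat u\cdot\sigma)\dd\sigma\dd u\dd v .
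\]
Thus $Q_L^+(f,g)_k=\sum_{l+m=k}G(l,m)f_lg_m$, where
\begin{equation}\label{weights}
G(l,m)=\int_{|u|\le R}\int_{\Sp}|u|^\lambda b(\hat u\cdot\sigma)\,e^{\frac i2(\zeta_{l-m}\cdot u-|u|\zeta_{l+m}\cdot\sigma)}\dd\sigma\dd u .
\end{equation}
In the loss operator we saturate the kernel instead of setting it to zero. Let $\kappa$ be the periodic extension of $\min\{|u|,R\}^\lambda$, and put
\[
\nu_L[g](v)=\int_{\Omega_L}\kappa(v-v_*)g(v_*)\dd v_*,\qquad Q_L^-(f,g)=f\,\nu_L[g],\qquad Q_L=Q_L^+-Q_L^- .
\]
Since $|u|^{\lambda-1}$ is locally square integrable, $|\kappa|_1\lesssim1$.

\begin{lem}\label{box}
Let $F=f\one_\Ball$.
\begin{enumerate}
\item[(a)] Estimate \eqref{bil} holds for $Q_L^\pm$, with a constant independent of $L$.
\item[(b)] If $h_1,h_2$ vanish outside $\Ball$, then $Q_L(h_1,h_2)=Q(h_1,h_2)$.
\item[(c)] On $\Omega_L$ we have $|Q_L^+(F,h)|\le Q^+(f,|h|)$, $|Q_L^+(h,F)|\le Q^+(|h|,f)$ and $\nu_L[F]\ge c\jp v^\lambda$.
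\item[(d)] The function $\rho=\partial_tF-Q(F,F)$ vanishes outside $\Omega_L$, and
\[
\|\rho\|_{L^1_p}+\|f-F\|_{L^1_p}\le C_pe^{-cL^2}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
The representative of a point in $\Omega_L$ is the shortest one modulo $2L\Z^d$. So if $v\in\Omega_L$, $|u|\le R$ and $v_*$ is the representative of $v-u$, then $|u|\le|v|+|v_*|$, and the representative of $v'$ has length at most $2|v|+|v_*|$. Also $\kappa(v-v_*)\le|v-v_*|^\lambda$. This gives (a).

If one colliding velocity is in $\Ball$ and $|u|\le R$, the other has length at most $3L/4$, and $|v'|^2\le10L^2/16$. No periodic image is then involved, and $Q_L^+$ is the whole space gain operator with its kernel restricted to $|u|\le R$. Two points of $\Ball$ are at distance at most $R$. This gives (b) and the first two bounds in (c). For $v\in\Omega_L$ and $v_*\in\Ball$ we have $\kappa(v-v_*)=\min\{|v-v_*|,R\}^\lambda\ge c|v-v_*|^\lambda$, so the last bound in (c) follows from \eqref{lownu}.

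For (d), write $\rho=Q(f,f)-Q(F,F)-\one_{\Ball^c}Q(f,f)$. Use \eqref{bil} and (F1), and note that $|v'|>L/4$ requires $\max\{|v|,|v_*|\}>L/8$.
\end{proof}

\section{Sparse spectral conservation method}

The sparse gain operator is
\begin{equation}\label{sparse}
Q_\times^+(f,g)=\sum_{i+j\le J}Q_L^+(\Delta_if,\Delta_jg).
\end{equation}
It is evaluated by direct summation over the pairs $(l,m)$ that occur in it. The unconserved collision operator is
\[
Q_u(f,g)=\Pi\big(Q_\times^+(f,g)-f\,\nu_L[g]\big).
\]

As in the Lagrangian method \cite{GT,AGT}, we restore conservation by a correction of rank $d+2$. We take a Gaussian corrector, a possibility mentioned at the end of \cite{AGT}. Let $\tilde\theta_a\in X_N$ be the projection of the periodization of $e^{-|v|^2}\psi_a$. On $\Omega_L$ it differs from $e^{-|v|^2}\psi_a$ by $O(e^{-cL^2})$. Hence the matrix $\big(\int_{\Omega_L}\tilde\theta_a\psi_{a'}\big)$ converges to an invertible Gram matrix. There are therefore linear combinations $\theta_a$ of the $\tilde\theta_a$, with bounded coefficients, such that $\int_{\Omega_L}\theta_a\psi_{a'}=\delta_{aa'}$. Set
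\[
\Cor h=\sum_{a=0}^{d+1}\Big(\int_{\R^d}h\psi_a\dd v\Big)\theta_a,\qquad Q_c=(1-\Cor)Q_u .
\]
The invariants of $(1-\Cor)h$ vanish, and
\begin{equation}\label{cor}
\|\Cor h\|_{L^1_p}\le C_p\|h\|_{L^1_2},\qquad|\Cor h|_s\lesssim\|h\|_{L^1_2}.
\end{equation}

Fix $\chi\in C_c^\infty((-1,1)^d)$, with $0\le\chi\le1$ and $\chi=1$ on $\{|v|\le1/4\}$. Let $\tilde g_0=\Pi(\chi(\cdot/L)f_0)$. The \emph{semi-discrete scheme} is
\begin{equation}\label{scheme}
\partial_tg=Q_c(g,g),\qquad g(0)=g_0:=\tilde g_0+\Cor(f_0-\tilde g_0).
\end{equation}
The datum $g_0$ has the invariants of $f_0$. By (F1) and $|\chi(\cdot/L)f_0|_s\lesssim1$,
\begin{equation}\label{init}
|g_0|_s\lesssim1,\qquad\|g_0-F(0)\|_{L^1}\lesssim N^{-s}.
\end{equation}

The \emph{fully discrete scheme} is the Taylor method of order $q=L^2$ with step $\tau=L^{-2d-5}$. Given $a_0=g(n\tau)$, it sets
\begin{equation}\label{taylor}
a_{j+1}=\frac1{j+1}\sum_{i=0}^jQ_c(a_i,a_{j-i}),\qquad g(n\tau+t)=\sum_{j=0}^qa_jt^j\quad(0\le t\le\tau).
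\end{equation}
Neither scheme depends on $s$ or $K$.

We count arithmetic operations on real numbers. The input consists of the coefficients of $\tilde g_0$ and the invariants of $f_0$. The weights in \eqref{sparse} and the coefficients of $\kappa$ and $\theta_a$ do not depend on the data and are precomputed. For hard spheres in dimension three they have closed forms, so that the precomputation takes $O(N^3\log N)$ evaluations of elementary functions.

\begin{thm}[\textbf{Uniform error estimates at optimal cost}]\label{main}
Assume \eqref{kernel}, and fix $s>0$, $K\ge1$ and $p\ge0$. There are constants $N_0,C,\mu>0$ such that the following holds for every $f_0\in\D(s,K)$ and $N=2^J\ge N_0$, and for both schemes \eqref{scheme} and \eqref{taylor}.
\begin{itemize}
\item[1.] {\bf Cost of the collision operator:} One evaluation of $Q_c$ takes $O(N^d\log N)$ operations and storage.
\item[2.] {\bf Existence and conservation:} The numerical solution $g$ exists for all $t\ge0$ and has the mass, momentum and energy of $f_0$. Moreover $\sup_{t\ge0}|g(t)|_s\le C(\log N)^C$.
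\item[3.] {\bf Error estimate and relaxation:}
\begin{gather*}
\sup_{t\ge0}\|f(t)-g(t)\|_{L^1_p(\R^d)}\le C(\log N)^CN^{-s},\\
\|g(t)-\M\|_{L^1_p(\R^d)}\le Ce^{-\mu t}+C(\log N)^CN^{-s}.
\end{gather*}
\item[4.] {\bf Total cost:} For $0<\varepsilon<1/2$ and a suitable $N$, the fully discrete scheme approximates $f(t)$ within $\varepsilon$ in $L^1_p$, for all $t\ge0$, in at most $C\varepsilon^{-d/s}(\log(1/\varepsilon))^C$ operations.
\item[5.] {\bf Optimality:} Let $K\ge K_0(d,s)$. Consider any deterministic algorithm that accesses $f_0$ through at most $n$ linear functionals, chosen adaptively. Its worst case error on $\D(s,K)$ is at least $cn^{-s/d}$ in the norm $\sup_{t\ge0}\|\cdot\|_{L^1}$. At each fixed time $t>0$, its worst case error in $L^1$ is at least $n^{-s/d-o(1)}$.
\end{itemize}
\end{thm}

Data with a jump across a smooth surface are covered, with any $s<1/2$.

The second theorem concerns exact evaluation. Let $\Pol_N$ be the space of polynomials of degree at most $N$ on $\R^d$. Let $\omega$ be the infimum of the exponents $\alpha$ such that $n\times n$ matrices can be multiplied in $O(n^\alpha)$ operations. It is a major open problem whether $\omega=2$; the recent preprint \cite{OAI} gives $\omega\le9/4$.

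\begin{thm}[\textbf{Exact evaluation and matrix multiplication}]\label{barrier}
Let $\lambda=0$, let $b$ be as in \eqref{kernel}, and let $N\ge16d$ be an integer. Let $V$ be a finite dimensional space of functions or measures in which the moments of order at most $N$ can be prescribed arbitrarily. Every straight-line program that computes the moments of order at most $N$ of $Q(f,f)$ from the coordinates of $f\in V$ contains at least
\[
\tfrac12\lfloor N/8d\rfloor^{\,d-2+\omega}
\]
multiplications or divisions, whatever constants it uses. For the Hermite spaces $V=e^{-|v|^2/2}\Pol_N$, the same bound holds for all $\lambda\in[0,1]$ outside a countable set.
\end{thm}

In dimension three, an exact algorithm of cost $N^{4-\delta}$ thus yields $\omega\le3-\delta$, and one of cost $N^{3+o(1)}$ yields $\omega=2$.

\subsection{Cost and consistency}
The number of pairs $(l,m)$ in \eqref{sparse} is at most
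\[
\sum_{i=0}^J(3\cdot2^i)^d(3\cdot2^{J-i})^d=9^d(J+1)N^d .
\]
The loss term is an ordinary convolution of Fourier coefficients, computed exactly by a zero-padded fast Fourier transform. The correction costs $O(N^d)$. This proves item 1 of Theorem \ref{main}.

Consistency rests on the fact that the gain operator is bounded on $L^2\times L^2$, with some smoothing. The proof follows Bouchut and Desvillettes \cite{BD}, without seeking the best exponent.

\begin{lem}[Smoothing]\label{smooth}
$|Q_L^+(f,g)|_{1/4}\le CL^{d+1}|f|_0|g|_0$.
\end{lem}
\begin{proof}
We have $Q_L^+(f,g)_k=\int_{|u|\le R}\big(f\,g(\cdot-u)\big)_k\,\mathcal G(u,k)\dd u$, where
\[
\mathcal G(u,k)=|u|^\lambda e^{i\zeta_k\cdot u/2}\int_{\Sp}b(\hat u\cdot\sigma)e^{-i|u|\zeta_k\cdot\sigma/2}\dd\sigma .
\]
Fix $\hat u$ and $k\ne0$. The integral over the sphere equals $\widehat\varpi(|u||\zeta_k|/2)$, where $\varpi$ is the density of the image of $b\dd\sigma$ under $\sigma\mapsto\sigma\cdot k/|k|$. Since $\varpi(x)\le C(1-x^2)^{-1/2}$ on $(-1,1)$, this density is bounded in $L^{4/3}$. The Hausdorff--Young inequality gives $\|\widehat\varpi\|_{L^4}\le C$, and so
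\[
\int_0^R|\widehat\varpi(r|\zeta_k|/2)|^2\dd r\le C(R/|\zeta_k|)^{1/2}.
\]
Consequently $\int_{|u|\le R}|\mathcal G(u,k)|^2\dd u\le CL^{d+2}\jp k^{-1/2}$, which is also true for $k=0$. By the Cauchy--Schwarz inequality in $u$ and Parseval's identity,
\[
|Q_L^+(f,g)|_{1/4}^2\le CL^{d+2}\int_{|u|\le R}|f\,g(\cdot-u)|_0^2\dd u\le CL^{2d+2}|f|_0^2|g|_0^2 .\qedhere
\]
\end{proof}

Let $\gamma=\min\{s,1/4\}$, and let $D^s$ be the Fourier multiplier $\jp k^s$.

\begin{lem}[Consistency]\label{consistency}
For $g\in X_N$,
\begin{align}
|Q_\times^+(g,g)|_s+\big|D^s(g\,\nu_L[g])-\nu_L[g]\,D^sg\big|_0&\lesssim|g|_0|g|_{s-\gamma},\label{tame}\\
|Q_u(g,g)-Q_L(g,g)|_0&\lesssim N^{-s}|g|_s^2 .\label{resid}
\end{align}
Moreover, for $h_1,h_2\in X_N$,
\begin{equation}\label{Lambda}
|Q_c(h_1,h_2)|_0\le\Lambda|h_1|_0|h_2|_0,\qquad\Lambda=CL^{2d+4}.
\end{equation}
\end{lem}
\begin{proof}
The modes of $Q_L^+(\Delta_ig,\Delta_jg)$ satisfy $|k|_\infty\le2^{\max\{i,j\}+1}$. By Lemma \ref{smooth},
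\[
|Q_L^+(\Delta_ig,\Delta_jg)|_s\lesssim2^{(s-\gamma)\max\{i,j\}}|\Delta_ig|_0|\Delta_jg|_0\lesssim|g|_0|g|_{s-\gamma}.
\]
There are at most $(J+1)^2$ such terms in \eqref{sparse}. For the commutator, treating the cases $\jp m\le\jp l/2$ and $\jp m>\jp l/2$ separately gives
\[
|\jp{l+m}^s-\jp l^s|\le C\big(\jp m^\gamma\jp l^{s-\gamma}+\jp m^s\big).
\]
The coefficients of $\nu_L[g]$ are $\nu_m=(2L)^d\kappa_mg_m$. Since $|\kappa|_\gamma\lesssim1$, the Cauchy--Schwarz inequality yields
\[
\sum_m\jp m^\gamma|\nu_m|\lesssim|g|_0,\qquad\sum_m\jp m^s|\nu_m|\lesssim|g|_{s-\gamma}.
\]
Young's inequality $\ell^1*\ell^2\subset\ell^2$ completes the proof of \eqref{tame}.

For the omitted interactions, Lemma \ref{smooth} and the Cauchy--Schwarz inequality on each diagonal $i+j=n$ give
\[
|(Q_L^+-Q_\times^+)(g,g)|_0\lesssim\sum_{n>J}2^{-ns}\sum_{i+j=n}|\Delta_ig|_s|\Delta_jg|_s\lesssim N^{-s}|g|_s^2 .
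\]
By \eqref{tame} and $\|\nu_L[g]\|_{L^\infty}\lesssim|g|_0$, the function $h=Q_\times^+(g,g)-g\,\nu_L[g]$ satisfies $|h|_s\lesssim|g|_s^2$. Since $|(1-\Pi)h|_0\le N^{-s}|h|_s$, we obtain \eqref{resid}.

Finally, Lemma \ref{smooth} and $\|\nu_L[h]\|_{L^\infty}\le CL^{d+1}|h|_0$ give $|Q_u(h_1,h_2)|_0\le CL^{d+2}|h_1|_0|h_2|_0$. Also $|\Cor h|_0\le CL^{d+2}|h|_0$. This proves \eqref{Lambda}.
\end{proof}

\section{A priori estimates and propagation of regularity}

From now on $g$ is the solution of either scheme, and
\[
\delta=g-F,\qquad\mathfrak r=\partial_tg-Q_c(g,g).
\]
For the semi-discrete scheme, $\mathfrak r=0$. In both cases $g$ is continuous and piecewise $C^1$ in time. Its invariants are constant, because all its increments are combinations of values of $Q_c$.

\begin{prop}\label{regularity}
Suppose that $g$ exists on $[0,T]$ and satisfies there
\begin{equation}\label{boot}
\|\delta\|_{L^1}\le N^{-s/2},\qquad|g|_s\le N^{s^2/d}.
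\end{equation}
Then $|\mathfrak r|_s\le N^{-s}$ and $|g|_s\lesssim1$ on $[0,T]$. The constants, and the threshold on $N$, do not depend on $T$.
\end{prop}
\begin{proof}
Split the modes of $g$ at $|k|_\infty=n:=N^{s/d}$. On the low modes use $g=F+\delta$, (F2) and $|\delta_k|\le\|\delta\|_{L^1}$. This gives
\begin{equation}\label{L2}
|g|_0\le|F|_0+(3n)^{d/2}\|\delta\|_{L^1}+n^{-s}|g|_s\le A,
\end{equation}
with $A$ independent of $N$ and $T$.

For the scheme \eqref{taylor}, induction and \eqref{Lambda} give $|a_j|_0\le A(\Lambda A)^j$. The residual on one step is
\[
\mathfrak r=-\sum_{\substack{i,j\le q\\ i+j\ge q}}Q_c(a_i,a_j)\,t^{i+j}.
\]
For large $N$ we have $\Lambda A\tau\le1/4$, so that $|\mathfrak r|_0\le\Lambda A^2(q+1)^24^{-q}$. Since $4^{-q}=N^{-2J}$ and $\mathfrak r\in X_N$, it follows that $|\mathfrak r|_s\le N^{-s}$.

By Lemma \ref{box}(c) and \eqref{boot},
\[
\nu_L[g]\ge\nu_L[F]-R^\lambda\|\delta\|_{L^1}\ge c>0\qquad\text{on all of }\Omega_L .
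\]
Take the scalar product associated with $|\cdot|_s$ of the equation for $g$ with $g$. The projection $\Pi$ drops out, because $g\in X_N$. The leading part of the loss term is
\[
-(2L)^{-d}\int_{\Omega_L}\nu_L[g]\,|D^sg|^2\dd v\le-c|g|_s^2 .
\]
The gain term and the commutator are bounded by \eqref{tame}. By \eqref{cor} and \eqref{L2}, the correction satisfies $|\Cor Q_u(g,g)|_s\lesssim1$. Using $|g|_{s-\gamma}\le|g|_0^{\gamma/s}|g|_s^{1-\gamma/s}$, we arrive at
\[
\frac{\mathrm d}{\mathrm dt}|g|_s\le-c|g|_s+CL^C\big(1+|g|_s^{1-\gamma/s}\big).
\]
The right side is negative once $|g|_s$ exceeds a fixed power of $L$. Together with \eqref{init}, this proves the claim.
\end{proof}

\section{Uniform stability in weighted $L^1$}

Put $\Lin^L_Fh=Q_L(F,h)+Q_L(h,F)$. Let $Ph$ be the combination of the $\M\psi_a$ that has the same invariants as $h$. In the appendix we show that, for all large $p$, the operator $\Lin_\M$ generates a semigroup on $L^1_p(\R^d)$ with
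\begin{equation}\label{semigroup}
\|e^{t\Lin_\M}(1-P)h\|_{L^1_p}\le Ce^{-\mu t}\|h\|_{L^1_p}.
\end{equation}
The operator $\Lin_F^L$ is not close to $\Lin_\M$ near the boundary of the box. We get around this by using two different weights.

\begin{prop}\label{stability}
Fix $p$ sufficiently large. Let $h:[0,T]\to L^1(\Omega_L)$ be continuous and piecewise $C^1$, and suppose that
\[
\partial_th=(1-\Cor)\Lin^L_Fh+r .
\]
Then, for large $N$, and with $C$ independent of $N$ and $T$,
\[
\sup_{[0,T]}\|h\|_{L^1_{p+2}}\le C\mathcal E,\qquad\mathcal E:=\|h(0)\|_{L^1_{p+2}}+\sup_{[0,T]}\Big(\|r\|_{L^1_{p+2}}+\max_a\Big|\int h\psi_a\Big|\Big).
\]
\end{prop}
\begin{proof}
Write $p'=p+2\ge4$ and $Y=\sup_{[0,T]}\|h\|_{L^1_{p'}}$.

\emph{Step 1: the weighted norm is controlled by the $L^1$ norm.} Multiply the equation by $\operatorname{sgn}(h)\jp v^{p'}$ and integrate. By Lemma \ref{box}(c), the term $-h\,\nu_L[F]$ contributes at most $-c\|h\|_{L^1_{p'+\lambda}}$, with $c$ independent of $p$. The two gain terms are bounded by Lemma \ref{box}(c) and Lemma \ref{povzner}. We take $p$ so large that $\beta_{p'}\le c/2$. For the remaining terms, \eqref{cor} and Lemma \ref{box}(a) give
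\[
\|F\,\nu_L[h]\|_{L^1_{p'}}+\|\Cor\Lin^L_Fh\|_{L^1_{p'}}\le C\|h\|_{L^1_3}.
\]
Since $\jp v^{p'+\lambda-1}\le\epsilon\jp v^{p'+\lambda}+C_\epsilon$ for every $\epsilon>0$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\|h\|_{L^1_{p'}}\le-\frac c4\|h\|_{L^1_{p'}}+C\|h\|_{L^1}+\|r\|_{L^1_{p'}} .
\]
This has two consequences:
\begin{equation}\label{step1}
Y\le C\mathcal E+C\sup_{[0,T]}\|h\|_{L^1},\qquad\|h(t)\|_{L^1_{p'}}\le Ce^{Ct}\mathcal E .
\end{equation}

\emph{Step 2: the $L^1$ norm at large times.} Since $\Cor\Lin_\M h=0$, the equation can be written in $\R^d$ as
\[
\partial_th=\Lin_\M h+W,\qquad W=(1-\Cor)(\Lin^L_F-\Lin_\M)h+r .
\]
On $h\one_\Ball$, Lemma \ref{box}(b) shows that $\Lin^L_F-\Lin_\M$ acts as $\Lin_{F-\M}$. For the other part we have $\|h\one_{\Ball^c}\|_{L^1_{p+1}}\le CL^{-1}\|h\|_{L^1_{p+2}}$. Let $t_0\ge0$. By \eqref{bil}, \eqref{cor}, (F3) and Lemma \ref{box}(a),(d),
\[
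\|W(t)\|_{L^1_p}\le C\big(e^{-\mu t_0}+L^{-1}\big)Y+\mathcal E\qquad\text{for }t_0\le t\le T,
\]
with $C$ independent of $t_0$. Apply Duhamel's formula from $t_0$ to $(1-P)h$, and use \eqref{semigroup}, the second bound in \eqref{step1}, and $\|Ph\|_{L^1}\le C\mathcal E$. This gives
\[
\|h(t)\|_{L^1}\le Ce^{Ct_0}\mathcal E+C\big(e^{-\mu t_0}+L^{-1}\big)Y .
\]
For $t\le t_0$ the same bound follows directly from \eqref{step1}.

Insert this in the first bound of \eqref{step1}. Choosing first $t_0$ and then $L$ large, we absorb the term containing $Y$.
\end{proof}

\section{Existence, error estimates and long time behavior}

We now prove items 2--4 of Theorem \ref{main}. By \eqref{init}, the inequalities \eqref{boot} are strict at $t=0$. Let $[0,T]$ be an interval on which $g$ exists and \eqref{boot} holds.

By Lemma \ref{box}(b), and because the invariants of $Q(F,F)$ vanish, we have $Q(F,F)=(1-\Cor)Q_L(F,F)$. Hence
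\[
\partial_t\delta=(1-\Cor)\Lin^L_F\delta+r,
\]
where
\[
r=(1-\Cor)\big(Q_L(\delta,\delta)+Q_u(g,g)-Q_L(g,g)\big)+\mathfrak r-\rho .
\]
By Lemma \ref{box}(a),(d), estimate \eqref{resid} and Proposition \ref{regularity}, for each fixed $p$,
\[
\|r\|_{L^1_{p+2}}\lesssim\|\delta\|_{L^1}^2+N^{-s}|g|_s^2+N^{-s}\lesssim N^{-s}.
\]
Both $f$ and $g$ have the invariants of $f_0$, so $\int\delta\psi_a=\int(f-F)\psi_a=O(e^{-cL^2})$. Proposition \ref{stability}, estimate \eqref{init} and Proposition \ref{regularity} now give
\begin{equation}\label{closed}
\sup_{[0,T]}\|\delta\|_{L^1}\lesssim N^{-s},\qquad\sup_{[0,T]}|g|_s\lesssim1,
\end{equation}
with constants independent of $T$.

For $N\ge N_0$ these bounds are strictly better than \eqref{boot}. The scheme \eqref{scheme} is a finite system of polynomial differential equations, so its solution continues as long as it is bounded. The scheme \eqref{taylor} is explicit. By continuity, \eqref{closed} holds with $T=\infty$. This proves item 2.

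For every $p$,
\[
\|f-g\|_{L^1_p}\le\|f-F\|_{L^1_p}+CL^p\|\delta\|_{L^1}\lesssim N^{-s}.
\]
Together with (F3), this proves item 3.

For item 4, run \eqref{taylor} up to $t=L^2$ and keep the last value afterwards. By (F3) this adds an error $O(e^{-\mu L^2})$. There are $L^2/\tau$ steps, each with $O(q^2)$ evaluations of $Q_c$. The total cost is therefore $O(N^d(\log N)^{2d+12})$. It remains to take for $N$ the least power of two, not below $N_0$, with $C(\log N)^CN^{-s}\le\varepsilon$. \qed

\section{Lower bounds}

\subsection{Optimality of the exponent}
We prove item 5 of Theorem \ref{main}. The first part is the standard argument with disjoint bumps; see \cite{Novak}.

Fix $f^0\in C_c^\infty(\R^d)$, nonnegative and equal to $1$ on $[0,1]^d$. Let $\ell_1,\dots,\ell_n$ be the real linear functionals used by the algorithm on the input $f^0$. Take $m=\lceil(2n)^{1/d}\rceil$ and a nonzero $\phi\in C_c^\infty((0,1)^d)$ with $|\phi|\le1$. Consider
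\[
h_x(v)=m^{-s}\sum_{i\in\{0,\dots,m-1\}^d}x_i\,\phi(mv-i),\qquad x\in[-1,1]^{m^d}.
\]
Then $|h_x|\le1$. Interpolation between $L^2$ and $H^{\lceil s\rceil}$ gives $\|h_x\|_{H^s}\le C$. Thus $f^0+h_x\in\D(s,K)$ when $K\ge K_0(d,s)$.

Let $x$ be an extreme point of the polytope $\{x:\ell_1(h_x)=\dots=\ell_n(h_x)=0\}$. At least $m^d-n$ of its coordinates equal $\pm1$, so $\|h_x\|_{L^1}\ge cn^{-s/d}$. The algorithm returns the same output for $f^0$ and for $f^0+h_x$. This gives the first claim.

Let $f,\tilde f$ be the two corresponding solutions, and put
\[
X(t)=\|f(t)-\tilde f(t)\|_{L^1},\qquad Z=1+\log_+(1/X).
\]
By \eqref{bil} and (F1), for every $r\ge1$,
\[
|X'|\le C\|f-\tilde f\|_{L^1_1}\le C\big(rX+e^{-cr^2}\big).
\]
Choosing $r=C\sqrt Z$ gives $|X'|\le CX\sqrt Z$. Hence $\sqrt{Z(t)}\le\sqrt{Z(0)}+Ct$, which implies $X(t)\ge n^{-s/d-o(1)}$ for fixed $t$. This completes the proof of Theorem \ref{main}. \qed

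\subsection{Exact evaluation}
We prove Theorem \ref{barrier}. The rank of a bilinear map $T$ over $\mathbb C$ is the least $r$ for which $T(x,y)=\sum_{j\le r}\ell_j(x)\ell_j'(y)w_j$, with $\ell_j,\ell_j'$ linear. The border rank $\underline R(T)$ is the least $r$ for which $T$ is a limit of maps of rank at most $r$. It does not increase under limits, or under composition with linear maps on the inputs and the output. We use three facts from algebraic complexity theory \cite{BCS}.
\begin{enumerate}
\item[(A1)] If a straight-line program with $S$ multiplications and divisions computes a quadratic map, then the components of that map are linear combinations of $S$ products of linear forms \cite{Str}. Its polarization therefore has rank at most $2S$.
\item[(A2)] The map that performs $m$ independent products of $n\times n$ matrices, $n\ge2$, has border rank at least $mn^\omega$. This is the asymptotic sum inequality of Sch\"onhage \cite{Sch}.
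\item[(A3)] The maps of border rank at most $r$ form an algebraic variety.
\end{enumerate}

Encode the moments of $f$ by the polynomial $\mathsf F(\xi)=\sum_{j\le N}\frac1{j!}\int f\,(\xi\cdot v)^j\dd v$. By assumption, the map $f\mapsto\mathsf F$ sends $V$ onto $\Pol_N$. Let $\mathsf G$ encode $g$ in the same way. For $\lambda=0$, Bobylev's identity \cite{Bob88} says that the moments of $Q(f,g)$ are encoded by the terms of degree at most $N$ of
\[
\int_{\Sp}b(\hat\xi\cdot\sigma)\big[\mathsf F(\xi^+)\mathsf G(\xi^-)-\mathsf F(\xi)\mathsf G(0)\big]\dd\sigma,\qquad\xi^\pm=\frac{\xi\pm|\xi|\sigma}2 .
\]
Let $T:\Pol_N\times\Pol_N\to\Pol_N$ be the polarization of the resulting quadratic map, and put $\tilde b(x)=b(x)+b(-x)$. If $\mathsf F(0)=\mathsf G(0)=0$ and $\deg\mathsf F+\deg\mathsf G\le N$, then
\begin{equation}\label{T}
T(\mathsf F,\mathsf G)(\xi)=\int_{\Sp}\tilde b(\hat\xi\cdot\sigma)\,\mathsf F(\xi^+)\mathsf G(\xi^-)\dd\sigma .
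\end{equation}
By (A1), it is enough to prove $\underline R(T)\ge n^{d-2+\omega}$, where $n=\lfloor N/8d\rfloor$.

\emph{Step 1: expansion about one collision sphere.} Let $\varphi(x)=|x-e_1|^2-1$, which vanishes at the origin. For $\xi=2(e_1+\epsilon z)$ we have $\xi^\pm-e_1=\epsilon z\pm|e_1+\epsilon z|\sigma$. Therefore
\[
\varphi(\xi^\pm)=2\epsilon(z_1\pm z\cdot\sigma)+O(\epsilon^2).
\]
Take integers $1\le i,j\le(d-1)n$, and polynomials $U,U'$ of degrees at most $3(d-1)n$ and $(d-1)n$ respectively. Put
\[
\mathsf F(x)=\Big(\frac{\varphi(x)}{2\epsilon}\Big)^iU(x-e_1),\qquad\mathsf G(x)=\Big(\frac{\varphi(x)}{2\epsilon}\Big)^jU'(e_1-x).
\]
Their degrees add up to at most $8(d-1)n\le N$, so \eqref{T} applies. As $\epsilon\to0$, the function $\tilde b(\hat\xi\cdot\sigma)$ tends to $\tilde b(\sigma_1)$ in $L^1(\Sp)$. Hence
\begin{equation}\label{limit}
T(\mathsf F,\mathsf G)(2e_1+2\epsilon z)\to\int_{\Sp}\tilde b(\sigma_1)\,U(\sigma)U'(\sigma)\,(z_1+z\cdot\sigma)^i(z_1-z\cdot\sigma)^j\dd\sigma .
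\end{equation}
The convergence holds for each $z$, and therefore in $\Pol_N$.

\emph{Step 2: localization on the sphere.} Write $z=(z_1,z')$. For $r\in\{1,\dots,n\}^{d-2}$ define
\[
\eta_r=\frac{(1,r)}{|(1,r)|}\in\mathbb S^{d-2},\qquad H_r(z')=\prod_{e=1}^{d-2}\ \prod_{\substack{1\le j\le n\\ j\ne r_e}}(z_{e+2}-jz_2).
\]
The polynomial $H_r$ is homogeneous of degree $n_0=(d-2)(n-1)$, and $H_r(\eta_{r'})\ne0$ if and only if $r'=r$. For $d=2$ there is a single index $r$, and $H_r=1$.

Choose distinct $t_1,\dots,t_n\in(-1,1)$, and let $\sigma_{\alpha r}=(t_\alpha,\sqrt{1-t_\alpha^2}\,\eta_r)\in\Sp$. Let $U'_{\alpha r}(z)$ be the multiple of $H_r(z')\prod_{\alpha'\ne\alpha}(z_1-t_{\alpha'})$ that equals $1$ at $\sigma_{\alpha r}$. It vanishes at all the other nodes, and its degree is at most $(d-1)n$. Since $\tilde b>0$, the Riesz representation theorem gives a polynomial $U_{\alpha r}$ of degree at most $3(d-1)n$ such that
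\[
\int_{\Sp}\tilde b(\sigma_1)\,U_{\alpha r}(\sigma)\,W(\sigma)\dd\sigma=W(\sigma_{\alpha r})\qquad\text{for all }W\in\Pol_{3(d-1)n}.
\]
Use these polynomials in \eqref{limit}, with $n_0<i,j\le n_0+n$; note that $n_0+n\le(d-1)n$. We find that $\underline R(T)$ is at least the border rank of the map
\[
(x,y)\mapsto\sum_{r,\alpha,i,j}x^{r}_{i\alpha}\,y^{r}_{\alpha j}\,(z_1+z\cdot\sigma_{\alpha r})^i(z_1-z\cdot\sigma_{\alpha r})^j .
\]
Now let all the $t_\alpha$ tend to zero. The limit is
\begin{equation}\label{MM}
(x,y)\mapsto\sum_{r,i,j}\Big(\sum_{\alpha=1}^nx^r_{i\alpha}\,y^r_{\alpha j}\Big)(z_1+\eta_r\cdot z')^i(z_1-\eta_r\cdot z')^j .
\end{equation}

\emph{Step 3: the outputs are independent.} We claim that the polynomials in \eqref{MM}, indexed by $(r,i,j)$, are linearly independent. Suppose that $\sum_rW_r(z_1,\eta_r\cdot z')=0$, where
\[
W_r(x,y)=\sum_{n_0<i,j\le n_0+n}c_{rij}(x+y)^i(x-y)^j .
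\]
The differential operator $H_r(\nabla_{z'})$ acts on the term with index $r'$ as $H_r(\eta_{r'})\,\partial_y^{n_0}$. Applying it gives $\partial_y^{n_0}W_r=0$. But $W_r$ is divisible by $(x^2-y^2)^{n_0+1}$, so its degree in $y$ exceeds $n_0$ unless it is zero. Thus $W_r=0$, and all the $c_{rij}$ vanish.

A linear map on the output therefore turns \eqref{MM} into $n^{d-2}$ independent products of $n\times n$ matrices. By (A2), $\underline R(T)\ge n^{d-2+\omega}$.

\emph{Step 4: other exponents.} For $V=e^{-|v|^2/2}\Pol_N$, the coefficients of the polarized map $T_\lambda$ are analytic in $\lambda$ near $[0,1]$. By (A3) and the case $\lambda=0$, there is a polynomial in these coefficients that is nonzero at $T_0$ and vanishes on all maps of border rank less than $n^{d-2+\omega}$. As a function of $\lambda$, it has finitely many zeros in $[0,1]$. Taking the union over $N$ gives the countable exceptional set. \qed

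\section{Appendix}

\subsection{Decay of the linearized semigroup}
Estimate \eqref{semigroup} is an instance of the enlargement method of Mouhot \cite{Mou} and of Gualdani, Mischler and Mouhot \cite{GMM}. We include a proof under the assumptions \eqref{kernel}.

For $\varrho>1$, let $\Theta$ be the set of collisions with $|v|\le\varrho$, $|v_*|\le\varrho$ and $|\hat u\cdot\sigma|\le1-1/\varrho$. Let $Q^+_\Theta$ be the gain operator restricted to $\Theta$. Write $\Lin_\M=-\nu[\M]+\mathcal K+\mathcal A$, where
\[
\mathcal Ah=Q_\Theta^+(\M,h)+Q_\Theta^+(h,\M)-\M\,\nu[h\one_{|v|\le\varrho}].
\]

\emph{The operator $\mathcal A$ is bounded from $L^1$ to $L^2(\M^{-1}\dd v)$.} For fixed $\sigma$, the maps $v\mapsto v'$ and $v_*\mapsto v'$ are injective on $\Theta$. Their Jacobians have absolute values $2^{-d}(1\pm\hat u\cdot\sigma)\ge2^{-d}/\varrho$. Changing variables in the argument of $\M$, and using duality, we see that both gain terms are bounded in $L^\infty$ by $C_\varrho\|h\|_{L^1}$. They are supported in $\{|v|\le2\varrho\}$. The third term is bounded pointwise by $C_\varrho\jp v\M\|h\|_{L^1}$.

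\emph{For $p$ large, and then $\varrho$ large,}
\begin{equation}\label{K}
\|\mathcal Kh\|_{L^1_p}\le\frac12\int\nu[\M]\,|h|\jp v^p\dd v .
\end{equation}
By Lemma \ref{povzner} and \eqref{lownu}, there are $p$ and $\varrho_0$ such that the gain terms satisfy this bound, with constant $1/4$, for $h$ supported in $\{|v|\ge\varrho_0\}$. For $h$ supported in $\{|v|\le\varrho_0\}$, the contribution of the collisions outside $\Theta$ is $o(1)\|h\|_{L^1}$ as $\varrho\to\infty$. Finally, $\|\M\,\nu[h\one_{|v|>\varrho}]\|_{L^1_p}\le C_p\varrho^{-p}\|h\|_{L^1_{p+\lambda}}$. This proves \eqref{K}.

From \eqref{K} we get $\int_0^\infty\|\mathcal Ke^{-t\nu[\M]}h\|_{L^1_p}\dd t\le\frac12\|h\|_{L^1_p}$. By the Miyadera--Voigt perturbation theorem \cite{Voigt}, the operator $\mathcal B=-\nu[\M]+\mathcal K$, with domain $L^1_{p+\lambda}$, generates a semigroup on $L^1_p$. Differentiating the norm and using \eqref{K} gives $\|e^{t\mathcal B}\|\le e^{-ct}$.

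Since $\mathcal A$ is bounded, $\Lin_\M$ also generates a semigroup on $L^1_p$. It extends the semigroup on $L^2(\M^{-1}\dd v)$, because the domain in (F4) is contained in $L^1_{p+\lambda}$, and it commutes with $P$. Duhamel's formula reads
\[
e^{t\Lin_\M}(1-P)h=(1-P)e^{t\mathcal B}h+\int_0^te^{(t-t')\Lin_\M}(1-P)\mathcal Ae^{t'\mathcal B}h\dd t' .
\]
In the integral we use the spectral gap (F4) and the embedding $L^2(\M^{-1}\dd v)\subset L^1_p$. This gives \eqref{semigroup}. The constants are uniform on $\D(s,K)$, because the parameters of $\M$ stay in a compact set. \qed

\section{Conclusion}

For hard potentials with angular cut-off and data in $H^s$ with Gaussian tails, the cost of solving the space homogeneous Boltzmann equation to accuracy $\varepsilon$, for all times, is $\varepsilon^{-d/s}$ up to logarithms. It is attained by a conservative spectral scheme that never computes the interaction of two high frequencies. Exact evaluation of the polynomial Galerkin operator, in contrast, contains matrix multiplication.

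These results are asymptotic. The powers of $\log N$ have not been optimized, and no numerical experiments are reported. The scheme does not preserve positivity, although item 3 of Theorem \ref{main} bounds its negative part. Theorem \ref{barrier} does not concern approximate evaluation, and we do not know whether its exceptional set contains $\lambda=1$. The optimal cost for analytic data, for kernels without cut-off, and for the space inhomogeneous equation is not settled here.

\begin{thebibliography}{99}

\bibitem{ACGM} R.~Alonso, J.~A. Ca\~nizo, I.~M. Gamba, and C.~Mouhot, \emph{A new approach to the creation and propagation of exponential moments in the Boltzmann equation}, Comm. Partial Differential Equations \textbf{38} (2013), 155--169.

\bibitem{AGT} R.~J. Alonso, I.~M. Gamba, and S.~H. Tharkabhushanam, \emph{Convergence and error estimates for the Lagrangian-based conservative spectral method for Boltzmann equations}, SIAM J. Numer. Anal. \textbf{56} (2018), 3534--3579; arXiv:1611.04171.

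\bibitem{BM} C.~Baranger and C.~Mouhot, \emph{Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials}, Rev. Mat. Iberoamericana \textbf{21} (2005), 819--841.

\bibitem{Bob88} A.~V. Bobylev, \emph{The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules}, Soviet Sci. Rev. Sect. C \textbf{7} (1988), 111--233.

\bibitem{Bob97} A.~V. Bobylev, \emph{Moment inequalities for the Boltzmann equation and applications to spatially homogeneous problems}, J. Statist. Phys. \textbf{88} (1997), 1183--1214.

\bibitem{BGP} A.~V. Bobylev, I.~M. Gamba, and V.~A. Panferov, \emph{Moment inequalities and high-energy tails for Boltzmann equations with inelastic interactions}, J. Statist. Phys. \textbf{116} (2004), 1651--1682.

\bibitem{BR} A.~V. Bobylev and S.~Rjasanow, \emph{Fast deterministic method of solving the Boltzmann equation for hard spheres}, Eur. J. Mech. B Fluids \textbf{18} (1999), 869--887.

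\bibitem{BD} F.~Bouchut and L.~Desvillettes, \emph{A proof of the smoothing properties of the positive part of Boltzmann's kernel}, Rev. Mat. Iberoamericana \textbf{14} (1998), 47--61.

\bibitem{BCS} P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi, \emph{Algebraic complexity theory}, Springer, Berlin, 1997.

\bibitem{CIP} C.~Cercignani, R.~Illner, and M.~Pulvirenti, \emph{The mathematical theory of dilute gases}, Springer, New York, 1994.

\bibitem{FNV} E.~Faou, F.~Nobile, and C.~Vuillot, \emph{Sparse spectral approximations for computing polynomial functionals}, preprint (2012).

\bibitem{FM} F.~Filbet and C.~Mouhot, \emph{Analysis of spectral methods for the homogeneous Boltzmann equation}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1947--1980.

\bibitem{FMP} F.~Filbet, C.~Mouhot, and L.~Pareschi, \emph{Solving the Boltzmann equation in $N\log_2N$}, SIAM J. Sci. Comput. \textbf{28} (2006), 1029--1053.

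\bibitem{FGH} E.~Fonn, P.~Grohs, and R.~Hiptmair, \emph{Hyperbolic cross approximation for the spatially homogeneous Boltzmann equation}, IMA J. Numer. Anal. \textbf{35} (2015), 1533--1567.

\bibitem{GHHH} I.~M. Gamba, J.~R. Haack, C.~D. Hauck, and J.~Hu, \emph{A fast spectral method for the Boltzmann collision operator with general collision kernels}, SIAM J. Sci. Comput. \textbf{39} (2017), B658--B674.

\bibitem{GT} I.~M. Gamba and S.~H. Tharkabhushanam, \emph{Spectral-Lagrangian methods for collisional models of non-equilibrium statistical states}, J. Comput. Phys. \textbf{228} (2009), 2012--2036.

\bibitem{GMM} M.~P. Gualdani, S.~Mischler, and C.~Mouhot, \emph{Factorization of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr. \textbf{153} (2017).

\bibitem{GHL} Y.~Gui, L.-B. He, and L.~Liu, \emph{A Fourier spectral method for the cutoff Boltzmann equation: convergence analysis and numerical simulation}, arXiv:2603.26220 (2026).

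\bibitem{HQY} J.~Hu, K.~Qi, and T.~Yang, \emph{A new stability and convergence proof of the Fourier--Galerkin spectral method for the spatially homogeneous Boltzmann equation}, SIAM J. Numer. Anal. \textbf{59} (2021), 613--633.

\bibitem{KS} G.~Kitzler and J.~Sch\"oberl, \emph{A polynomial spectral method for the spatially homogeneous Boltzmann equation}, SIAM J. Sci. Comput. \textbf{41} (2019), B27--B49.

\bibitem{Mou} C.~Mouhot, \emph{Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials}, Comm. Math. Phys. \textbf{261} (2006), 629--672.

\bibitem{MP} C.~Mouhot and L.~Pareschi, \emph{Fast algorithms for computing the Boltzmann collision operator}, Math. Comp. \textbf{75} (2006), 1833--1852.

\bibitem{MV} C.~Mouhot and C.~Villani, \emph{Regularity theory for the spatially homogeneous Boltzmann equation with cut-off}, Arch. Ration. Mech. Anal. \textbf{173} (2004), 169--212.

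\bibitem{Novak} E.~Novak, \emph{Deterministic and stochastic error bounds in numerical analysis}, Lecture Notes in Math. 1349, Springer, Berlin, 1988.

\bibitem{OAI} OpenAI, \emph{An upper bound of $9/4$ for the matrix multiplication exponent}, preprint (2026), github.com/openai/math.

\bibitem{PP} L.~Pareschi and B.~Perthame, \emph{A Fourier spectral method for homogeneous Boltzmann equations}, Transport Theory Statist. Phys. \textbf{25} (1996), 369--382.

\bibitem{PRey} L.~Pareschi and T.~Rey, \emph{Moment preserving Fourier--Galerkin spectral methods and application to the Boltzmann equation}, SIAM J. Numer. Anal. \textbf{60} (2022), 3216--3240.

\bibitem{PR} L.~Pareschi and G.~Russo, \emph{Numerical solution of the Boltzmann equation I: spectrally accurate approximation of the collision operator}, SIAM J. Numer. Anal. \textbf{37} (2000), 1217--1245.

\bibitem{Sch} A.~Sch\"onhage, \emph{Partial and total matrix multiplication}, SIAM J. Comput. \textbf{10} (1981), 434--455.

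\bibitem{Str} V.~Strassen, \emph{Vermeidung von Divisionen}, J. Reine Angew. Math. \textbf{264} (1973), 184--202.

\bibitem{Voigt} J.~Voigt, \emph{On the perturbation theory for strongly continuous semigroups}, Math. Ann. \textbf{229} (1977), 163--171.

\bibitem{YCW} T.~Yin, Z.~Cai, and Y.~Wang, \emph{A fast Fourier spectral method for the linearized Boltzmann collision operator}, arXiv:2503.09580 (2025).

\end{thebibliography}
\end{document}
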